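\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\df}{\operatorname{def}}

\title{There is no Racah formula for the Clebsch--Gordan coefficients of $\gl_n$, $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Racah's formula expresses a Clebsch--Gordan coefficient of $\gl_2$ as a hypergeometric sum multiplied by a square root. We prove that for $n\geq 3$ the orthonormal Clebsch--Gordan coefficients of $\gl_n$ in the Gelfand--Tsetlin base have no such expression, whatever real or complex orthonormal bases are chosen in the multiplicity spaces. Any fixed number of summations is allowed, and so is any polynomial in the highest weights and the multiplicity label as a denominator under the root. The result follows from a lower bound: in multiplicity $d$ the normalizing denominators must have total degree at least $d^2/48$. The proof continues the coefficients to non-dominant real weights and finds an obstruction in the signature of the invariant form.

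Bibliography: 21 items.
\end{abstract}

\section{Introduction}

In 1942 Racah \cite{Ra} wrote an arbitrary Clebsch--Gordan coefficient of $\gl_2$ as a finite hypergeometric sum times the square root of a ratio of factorials. Equivalent formulas go back to Wigner and van der Waerden. The base found by Gelfand and Tsetlin in 1950 \cite{GT} made it possible to ask for such a formula for $\gl_n$. For $n\geq3$ an irreducible representation can occur in a tensor product several times, so the coefficients depend on a choice of an orthonormal base in every multiplicity space. The search for a choice that leads to good formulas began in the 1960s with the work of Baird, Biedenharn and Louck \cite{BB,BL}.

This search has produced answers of two kinds. Answers of the first kind are explicit sums, but the copies of a repeated representation are not orthogonal. Examples are the formulas obtained with the extremal projector \cite{To} and the formulas for $\gl_3$ of Prakash and Sharatchandra \cite{PS} and of Artamonov \cite{A3}. In \cite{A} Artamonov expresses the Gelfand--Tsetlin vectors of $\gl_n$ through functions of hypergeometric type and names the Clebsch--Gordan coefficients as an intended application. In \cite{A6} he uses this realization to write $6j$-symbols for a spanning set of the multiplicity space.

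Answers of the second kind are orthonormal. The best known is the canonical system of Biedenharn and Louck for $\gl_3$, made explicit by Ali\v{s}auskas \cite{Al}. It is normalized by ``denominator polynomials'' \cite{BLL}, whose degrees grow with the multiplicity. One can also take the eigenvectors of a missing label operator, but then no general formula is known even for the eigenvalues \cite{CPV}. To our knowledge it has remained open whether some better choice combines orthonormality with a formula like Racah's.

The main result of this paper is that no such choice exists (Theorem \ref{main}). For $n\geq 3$ no system of orthonormal Clebsch--Gordan coefficients has the form
\begin{equation}\label{form}
C=\pm\,\Sigma_1\sqrt{\Sigma_2/D}.
\end{equation}
Here $\Sigma_1,\Sigma_2$ are multiple hypergeometric sums depending on all the indices, and $D$ is a polynomial in the three highest weights and the multiplicity label. Finitely many cases, each with its own formula, are allowed. We do not assume that the bases of the multiplicity spaces diagonalize any operators or have any symmetry.

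The statement behind this is quantitative (Theorem \ref{bound}). Fix the multiplicity $d\geq2$ and allow a separate formula \eqref{form} for each of the $d$ copies, with denominators $D_1,\dots,D_d$. Then
$$\deg D_1+\dots+\deg D_d\geq d^2/48 .$$
So the growth of the Biedenharn--Louck denominators cannot be removed by a change of base.

The proof has to deal with all choices of bases at once. At a single triple of weights there is no obstruction, since the scalar product is positive. But its Gram matrix $G$ is, up to a scalar, a rational function of five parameters (Section \ref{gram}), and for general real parameters it is indefinite. In Section \ref{sign} we find about $d^3$ integer points of a three-dimensional space near which $G$ is almost definite in four cones, with signs whose product is $-1$. In Section \ref{cont} we show that a formula \eqref{form} allows one to continue the projectors onto the copies to these points, and we locate their poles. In Section \ref{fin} we deduce that for a copy with $D_k\neq0$ the product of the four signs is $+1$. Hence many $D_k$ vanish at each of these points, and this gives the bound.

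\begin{remark}
Several ingredients are known. The expression of the Gram matrix through the shifted extremal projector is due to Khoroshkin and Mudrov, see \cite{Mu}. Signatures of invariant forms were studied by wall crossing for Verma modules \cite{Ye} and for multiplicity spaces of $\mathfrak{sl}_2$ \cite{KL}. Lemma \ref{fg} is a version of the principle that the poles of a holonomic difference system lie on rational hyperplanes, due to Ore and Sato in rank one (see \cite{AP}) and to Sabbah \cite{Sa} in general. We prove these facts in the form in which we use them.
\end{remark}

\section{Preliminary facts}\label{prel}

This section fixes the notation and defines the class of formulas under discussion. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $[x]_k=x(x-1)\cdots(x-k+1)$.

\subsection{The Gelfand--Tsetlin base}

Let $V_\lambda$ be the irreducible finite-dimensional representation of $\gl_n$ with integral highest weight $\lambda$. It has a Hermitian product with $E_{ij}^*=E_{ji}$ and a unit highest vector $\xi_\lambda$. The Gelfand--Tsetlin base of $V_\lambda$ is orthogonal. We need its explicit form only for $\gl_3$. Put
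$$e_1=E_{12},\quad e_2=E_{23},\quad e_3=E_{13},\qquad f_i=e_i^*,\qquad \nabla=f_3(E_{11}-E_{22}+1)+f_1f_2 .$$
Let $\alpha_1,\alpha_2$ be the simple roots and $\alpha_3=\alpha_1+\alpha_2$. For a weight $\mu$ we denote by $\mu_1,\mu_2$ its values on the simple coroots. The Gelfand--Tsetlin vectors of $V_\mu$ are
$$\xi(a,j,b)=f_1^a\nabla^jf_2^b\,\xi_\mu,\qquad 0\le j\le\mu_1,\quad 0\le b\le\mu_2,\quad 0\le a\le\mu_1+b-j .$$
One has $e_1\xi(0,j,b)=0$ and, by \cite[Section 2]{Mo},
\begin{equation}\label{norm}
\|\xi(a,j,b)\|^2=a!\,j!\,b!\,[\mu_1]_j\,[\mu_1+\mu_2+1]_j\,[\mu_2]_b\,\frac{[\mu_1+b+1]_{a+j+1}}{\mu_1+b-j+1},
\end{equation}
\begin{equation}\label{act}
\begin{split}
e_2\,\xi(a,j,b)={}&\frac{b(\mu_2-b+1)(\mu_1+b+1)}{\mu_1+b-j+1}\,\xi(a,j,b-1)\\
&+\frac{j(\mu_1-j+1)(\mu_1+\mu_2-j+2)}{\mu_1+b-j+1}\,\xi(a+1,j-1,b).
\end{split}
\end{equation}
The automorphism of $\mathfrak{sl}_3$ that interchanges $e_1,f_1$ with $e_2,f_2$ gives a second orthogonal base $\xi'(a,j,b)=f_2^a\nabla'^{\,j}f_1^b\xi_\mu$. Its norms are given by \eqref{norm} with $\mu_1$ and $\mu_2$ interchanged.

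\subsection{The Clebsch--Gordan coefficients}

The \emph{multiplicity space} $M_{\lambda\mu}^\nu$ is the space of highest vectors of weight $\nu$ in $V_\lambda\otimes V_\mu$. An orthonormal base $\{w_\rho\}$ of it defines orthogonal copies of $V_\nu$. Expand the normalized Gelfand--Tsetlin vectors of these copies in products of normalized Gelfand--Tsetlin vectors of $V_\lambda$ and $V_\mu$. The coefficients $C$ depend on three diagrams and on the label $\rho$. When a base is chosen for every triple $\lambda,\mu,\nu$, we speak of a \emph{system of orthonormal Clebsch--Gordan coefficients}.

We use the extremal projector of Asherova, Smirnov and Tolstoy \cite{To,Mo}. On the vectors of a dominant weight $\nu$ in a finite-dimensional unitary representation of $\gl_3$, the orthogonal projector onto the highest vectors equals
\begin{equation}\label{extr}
\mathcal P=\mathcal P_1\mathcal P_3\mathcal P_2,\qquad \mathcal P_i=\sum_{k\ge0}\frac{(-1)^kf_i^ke_i^k}{k!\,(t_i+1)_k},
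\end{equation}
where $t_1=\nu_1+1$, $t_2=\nu_2+1$ and $t_3=t_1+t_2$.

\subsection{Hypergeometric sums and holonomic functions}

A \emph{proper term} on $\ZZ^N$ is a polynomial multiplied by finitely many factors $\omega^{\ell(p)}$ and $\Gamma(\ell(p)+c)^{\pm1}$. Here $\ell$ denotes an integer linear form, $\omega\in\CC^\times$ and $c\in\CC$. At a pole of $\Gamma$ the factor is taken to be zero. In particular, the characteristic function of a rational polyhedron is a proper term.

A \emph{hypergeometric sum} is a finite sum of functions $\sum_{t\in\ZZ^s}F(p,t)$, where $F$ is a proper term and for every $p$ only finitely many summands are non-zero. The value of a terminating $\Gamma$-series at fixed non-zero arguments, as a function of its integer parameters, is an example.

Let $(T^uF)(p)=F(p+u)$. A function $F:\ZZ^N\to\CC$ is \emph{holonomic} if the functions $p^aT^uF$ with $|a|+|u|\le t$ span a space of dimension $O(t^N)$. We use the following standard facts \cite{Ze,WZ}.

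\begin{enumerate}
\item Holonomic functions are closed under sums, products, complex conjugation, integer affine substitutions, and summation over a variable in which the support is finite.
\item Hypergeometric sums are holonomic.
\end{enumerate}

Indeed, the operators $p_i,T_i^{\pm1}$ generate the ring of differential operators on a torus. By Bernstein's theorem, if $M$ is a holonomic module over this ring, then $M/p_NM$ and $M/(T_N-1)M$ are holonomic in $N-1$ variables. This covers restriction and summation, and products and substitutions reduce to restriction. The second fact follows from the first, since $\omega^p$ and $\Gamma(p+c)^{\pm1}$ are holonomic in one variable.

\subsection{The case of $\gl_2$}

In the notation of angular momentum, with $m=m_1+m_2$, Racah's formula \cite{Ra} is
\begin{multline*}
C=\sqrt{\frac{(2j+1)(j_1+j_2-j)!\,(j_1-j_2+j)!\,(j_2-j_1+j)!}{(j_1+j_2+j+1)!}\prod_\pm(j_1\pm m_1)!\,(j_2\pm m_2)!\,(j\pm m)!}\\
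\times\sum_t\frac{(-1)^t}{t!\,(j_1+j_2-j-t)!\,(j_1-m_1-t)!\,(j_2+m_2-t)!\,(j-j_2+m_1+t)!\,(j-j_1-m_2+t)!}.
\end{multline*}
It has the form \eqref{form} with $D=1$ and with no summation under the root.

Call a set of integer vectors \emph{semilinear} if it is a finite union of sets defined by integer linear inequalities and congruences. We assume throughout that the labels $\rho$ are either the numbers $1,\dots,\dim M_{\lambda\mu}^\nu$, or integer vectors such that the set of admissible $(\lambda,\mu,\nu,\rho)$ is semilinear. The second case includes Littlewood--Richardson tableaux and hives.

\begin{definition}\label{racah}
A system of orthonormal Clebsch--Gordan coefficients has a \emph{formula of Racah type} if the admissible $(\lambda,\mu,\nu,\rho)$ are covered by finitely many semilinear sets, on each of which an equality \eqref{form} holds. In it $\Sigma_1,\Sigma_2$ are hypergeometric sums in $\rho$ and the entries of the three diagrams, and $D$ is a polynomial in $\lambda,\mu,\nu,\rho$ that does not vanish at the admissible points of the set. The sign may depend on all the indices in an arbitrary way.
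\end{definition}

We shall use only that $DC^2=\Sigma_1^2\Sigma_2$ is holonomic.

\section{The Gram matrix of a multiplicity space}\label{gram}

In this section we compute the scalar product on a five-parameter family of multiplicity spaces of $\gl_3$ that have the same dimension.

\subsection{The parameters}

Fix $m\ge1$ and put $d=m+1$. Take highest weights $\lambda,\mu$ with last component zero, and put
\begin{equation}\label{stable}
\nu=\lambda+\mu-m\alpha_1-l\alpha_2,\qquad l\ge m,\qquad \lambda_1,\lambda_2,\mu_1,\mu_2\ge2l .
\end{equation}
We call this the \emph{stable range}. Put $\delta=l-m$ and
\begin{gather*}
y_1=m-\mu_1,\qquad y_2=m-1-\mu_1-\mu_2,\qquad y_3=-\delta,\qquad y_4=\mu_2+1-\delta,\\
x_1=\lambda_1+1,\qquad x_2=\lambda_2+1-\delta,\qquad x_3=\lambda_1+\lambda_2+2 .
\end{gather*}
As coordinates on $\ZZ^5$ we take $p=(y,x)=(y_1,y_2,y_3,x_1,x_2)$. Then $y_4=y_1-y_2+y_3$ and $x_3=x_1+x_2-y_3$. We also put
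$$\sigma_1=y_1+y_3=y_2+y_4,\qquad \sigma_2=d+y_2-y_1,\qquad \sigma_3=d+y_2-y_3 .$$
The stable range is Zariski dense, so an identity of rational functions of $p$ can be checked there.

\subsection{The weight space}

Let $U\subset V_\mu$ be the subspace of weight $\nu-\lambda$. It has the base
$$v_j=f_1^{m-j}f_3^jf_2^{l-j}\xi_\mu,\qquad 0\le j\le m,$$
and we write all matrices in this base. The values of the coroots of $\alpha_1,\alpha_2,\alpha_3$ on $U$ are $-\sigma_1$, $-\sigma_2-2\delta$ and $-\sigma_3$.

Comparing the dimensions of neighbouring weight spaces, one sees the following. For $i=1,3$ the space $U$ has a base of vectors $f_i^ru_r$ with $e_iu_r=0$, one for each $r=0,\dots,m$. For $i=2$ the same holds with $f_2^{\delta+r}u_r$. On these vectors the operators
$$A_1=f_1e_1,\qquad A_2=f_2e_2-\delta(\mu_2-l+1),\qquad A_3=f_3e_3$$
have the eigenvalues $r(r+1-\sigma_i)$. For $i=1,2$ the eigenvectors are
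$$\xi^{(1)}_r=\xi(r,m-r,\delta+r),\qquad \xi^{(2)}_r=\xi'(\delta+r,m-r,r).$$
Let $Q_1,Q_2$ be the matrices whose columns are the coordinates of these vectors. Put $\kappa_0=\|f_2^\delta\xi_\mu\|^2=\delta!\,[\mu_2]_\delta$, and let $\kappa_0S$ be the Gram matrix of the $v_j$.

\begin{lemma}\label{weight}
The matrices $A_i,Q_i,S$ are polynomial in $y$. One has $Q_1^tSQ_1=\operatorname{diag}(N_r)$, where
\begin{equation}\label{N}
N_r=r!\,(m-r)!\prod_{i=1}^r(i-y_3)(y_4-i)\prod_{i=r+1}^m(i-y_1)(i-y_2)\prod_{\substack{0\le i\le m\\ i\ne r}}(r+i+1-\sigma_1).
\end{equation}
Also $Q_2^tSQ_2=\operatorname{diag}(N'_r)$, where $N'_r$ is obtained from \eqref{N} by replacing $y_1,y_4,\sigma_1$ with $d-y_4$, $d-y_1$, $\sigma_2$. Up to a non-zero constant, $\det S$ is a product of factors $y_i-c$ with $1\le i\le4$ and $c\in\ZZ$.
\end{lemma}

\begin{proof}
The vectors $f_2^s\xi_\mu$ are killed by $e_1,e_3$, and $e_2f_2^s\xi_\mu=s(\mu_2-s+1)f_2^{s-1}\xi_\mu$. By the Poincar\'e--Birkhoff--Witt theorem, a fixed element $X$ of the enveloping algebra therefore sends $f_2^s\xi_\mu$ to a combination of vectors $f_1^af_3^bf_2^{s+c}\xi_\mu$ with coefficients polynomial in $s,\mu_1,\mu_2$. This proves that $A_i$ and $Q_1$ are polynomial. It proves the same for $S$, because $\|f_2^{l-j}\xi_\mu\|^2/\kappa_0$ is a polynomial for $j\le m$. For $Q_2$ one first applies the identity $f_2^sX=\sum_i\binom si(\operatorname{ad}f_2)^i(X)f_2^{s-i}$, in which the number of non-zero terms is bounded independently of $s$.

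The formulas for $N_r$ and $N'_r$ are \eqref{norm} divided by $\kappa_0$. For $N_r'$ one uses
$$[\mu_2+r+1]_{l+1}\,[\mu_2]_{m-r}=[\mu_2]_\delta\,[\mu_2-\delta]_{m-r}\,[\mu_2+r+1]_{m+1}.$$
Finally, $\det S$ divides both $\prod N_r$ and $\prod N'_r$, and no factor $\sigma_1-c$ divides the second product.
\end{proof}

\subsection{The matrix $G$}

For $i=1,2,3$ put
$$\Pi_i=\sum_{k=0}^m\frac{(-1)^k}{k!\,(x_i-\sigma_i+1)_k}\prod_{j=0}^{k-1}\bigl(A_i-j(j+1-\sigma_i)\bigr).$$
On the $r$-th eigenvector of $A_i$ the product over $j$ equals $[r]_k(r+1-\sigma_i)_k$. By the Chu--Vandermonde identity the eigenvalues of $\Pi_i$ are
\begin{equation}\label{pi}
\pi_{i,r}=\prod_{j=1}^r\frac{x_i-j}{x_i-\sigma_i+j},\qquad 0\le r\le m .
\end{equation}
Note that $\Pi_i\to1$ as $x_i\to\infty$, uniformly for bounded $y$. Define
$$\Pi=\Pi_1\Pi_3\Pi_2,\qquad G=S\,\Pi,\qquad \kappa_1=\frac{[\lambda_2]_\delta}{(\nu_2+2)_\delta},\qquad\kappa=\kappa_0\kappa_1 .$$

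\begin{propos}\label{G}
In the stable range the vectors $\mathcal P(\xi_\lambda\otimes v_j)$ form a base of $M_{\lambda\mu}^\nu$, with Gram matrix $\kappa G$. For $v\in U$ the component of $\mathcal P(\xi_\lambda\otimes v)$ in $\xi_\lambda\otimes U$ is $\xi_\lambda\otimes\kappa_1\Pi v$. In particular the multiplicity equals $d$, and $G$ is symmetric.
\end{propos}

\begin{proof}
The operator $\mathcal P_i$ changes the weight of the first tensor factor by a multiple of $\alpha_i$. After $\mathcal P_2$ and $\mathcal P_3$ this weight is $\lambda-a\alpha_2-b\alpha_3$, and $a,b\ge0$ because it is a weight of $V_\lambda$ at each step. The operator $\mathcal P_1$ can bring it back to $\lambda$ only if $a=b=0$. So the component in $\xi_\lambda\otimes U$ is obtained by applying the three sums \eqref{extr} to $v$ alone.

Let $e_iu=0$, and let $h$ be the value of the $i$-th coroot on $f_i^su$. The $i$-th sum multiplies $f_i^su$ by
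$$\sum_k\frac{(-1)^k[s]_k(h+s+1)_k}{k!\,(t_i+1)_k}=\prod_{j=1}^s\frac{t_i-h-j}{t_i+j}.$$
For $i=1,3$ and $s=r$ this is $\pi_{i,r}$. For $i=2$ and $s=\delta+r$ it is $\kappa_1\pi_{2,r}$. This proves the formula for the component. Since $\mathcal P$ is an orthogonal projector, the Gram matrix is $\kappa G$.

In the stable range $\kappa_1\Pi$ is invertible, so our $d$ vectors are independent. A non-zero highest vector has a non-zero component in $\xi_\lambda\otimes U$, as one sees by taking the terms whose first factor has maximal weight. Hence the multiplicity is at most $d$.
\end{proof}

\section{The signature of the Gram matrix}\label{sign}

We now regard $p$ as a point of $\RR^5$ and establish two properties of the real symmetric matrix $G(p)$.

\subsection{Four cones}

Let $Y\in\ZZ^3$, and put $Y_4=Y_1-Y_2+Y_3$ and $Y_0=Y_1+Y_3$. Call $Y$ an \emph{inner point} if $1\le Y_i\le m$ for $i=1,2,3,4$. Write $y=Y+\zeta$, so that $\zeta_1+\zeta_3=\zeta_2+\zeta_4$. Let $K_1,\dots,K_4$ be the open cones in which $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)$ has the signs
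\begin{equation}\label{cones}
(-,+,+,+),\qquad(+,+,-,+),\qquad(+,-,+,+),\qquad(-,-,-,+).
\end{equation}
They are non-empty. Each $\zeta_i$ is negative in an even number of them.

\begin{lemma}\label{four}
For an inner point $Y$ there are signs $\varepsilon_1,\dots,\varepsilon_4$ with product $-1$ that have the following property. For small $\zeta\in K_a$ count the eigenvalues of $S(Y+\zeta)$ of sign $-\varepsilon_a$, and let $\df(Y)$ be the sum of the four counts. Then
$$\df(Y)\le4\Bigl(\max_{1\le i\le 4}Y_i-\min_{1\le i\le 4}Y_i+|Y_0-d|\Bigr).$$
For $d=3$ one has $\df(1,1,1)=1$.
\end{lemma}

\begin{proof}
The number $\zeta_0=\zeta_1+\zeta_3=\zeta_2+\zeta_4$ is positive in $K_1,K_2,K_3$ and negative in $K_4$. So $\sigma_1=Y_0+\zeta_0$ is not an integer, all $N_r$ are non-zero, and their signs give the signature of $S$.

Consider the indices $r$ with $Y_0-d\le r\le Y_0-1$. This excludes $|Y_0-d|$ indices. For such $r$ exactly $\lfloor\sigma_1\rfloor-r$ of the numbers $r+i+1-\sigma_1$, $0\le i\le m$, are negative.

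If $r<\min Y_i$, then the omitted factor $2r+1-\sigma_1$ is negative, and the number of negative factors in \eqref{N} is
$$r+(\lfloor y_1\rfloor-r)+(\lfloor y_2\rfloor-r)+(\lfloor\sigma_1\rfloor-r-1).$$
If $r\ge\max Y_i$, then the omitted factor is positive, and the number is
$$\lfloor y_3\rfloor+(r-\lfloor y_4\rfloor)+(\lfloor\sigma_1\rfloor-r).$$
Put $\chi=(-1)^{Y_0+Y_1+Y_2}=(-1)^{Y_0+Y_3+Y_4}$. The sign of $N_r$ is $-\chi\sgn(\zeta_0\zeta_1\zeta_2)$ in the first case and $\chi\sgn(\zeta_0\zeta_3\zeta_4)$ in the second. These signs agree, because $\zeta_1\zeta_2\zeta_3\zeta_4<0$ in all four cones. Their common values are
$$(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4)=(\chi,-\chi,\chi,\chi).$$
At most $\max Y_i-\min Y_i+|Y_0-d|$ indices were not considered, and the bound follows.

For $d=3$ and $Y=(1,1,1)$ we have $\chi=1$, and only $r=2$ was not considered. The sign of $N_2$ is $\sgn(\zeta_3\zeta_4)$, which differs from $\varepsilon_a$ only for $a=4$.
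\end{proof}

\begin{lemma}\label{same}
Let $Y$ be an inner point, let $\zeta$ be small and let $x_1,x_2>3d$. Then $G$ is regular at $(Y+\zeta,x)$. If $\zeta_1\zeta_2\zeta_3\zeta_4\ne0$, it is non-degenerate there and has the same signature as $S(Y+\zeta)$.
\end{lemma}

\begin{proof}
All the numerators and denominators in \eqref{pi} are positive, so $\Pi$ is regular and invertible. By Lemma \ref{weight}, $S$ is invertible when $\zeta_1\zeta_2\zeta_3\zeta_4\ne0$. Hence the signature does not depend on $x$, and $G\to S$ as $x_1,x_2\to+\infty$.
\end{proof}

\subsection{Definite hyperplanes}

\begin{definition}
An affine hyperplane is \emph{definite} for $G$ if it contains balls (of its own dimension) of arbitrarily large radius on which $G$ is regular and positive or negative definite.
\end{definition}

\begin{lemma}\label{definite}
Let $\ell(y)$ be a non-zero linear form that is not proportional to any of $y_1,y_2,y_3,y_4$. Then every hyperplane $\ell(y)=c$ in $\RR^5$ is definite for $G$.
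\end{lemma}

\begin{proof}
The linear parts of $\sigma_1$ and $\sigma_2$ are independent, so $\ell$ is not proportional to at least one of them. Suppose first that this is $\sigma_1$.

Fix a radius $t$. In the plane $\ell(y)=c$ of $\RR^3$ choose a point $y^0$ at which $|y_1|,\dots,|y_4|,|\sigma_1|$ are all much larger than $t$ and $d$. Let $y$ range over the closed disc of radius $t$ about $y^0$. Let $x_1$ range over the closed interval of radius $t$ about one of the points $\sigma_1(y^0)/2$ and $2\sigma_1(y^0)$.

We have $Q_1^tS\Pi_1Q_1=\operatorname{diag}(N_r\pi_{1,r})$. By \eqref{N} and \eqref{pi}, the diagonal entries are non-zero, and the ratio of two consecutive entries has the sign of
$$-y_1y_2y_3y_4\,x_1(x_1-\sigma_1).$$
The two intervals give opposite signs of $x_1(x_1-\sigma_1)$. For one of them, therefore, $S\Pi_1$ is definite on the whole product of the disc and the interval. On this compact set $G\to S\Pi_1$ uniformly as $x_2\to+\infty$. So $G$ is definite there for all large $x_2$, and we obtain a ball of radius $t$.

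In the second case one uses $Q_2^tS\Pi_2Q_2=\operatorname{diag}(N'_r\pi_{2,r})$, chooses $x_2$ in the same way, and lets $x_1\to+\infty$.
\end{proof}

\section{Continuation of holonomic functions}\label{cont}

In this section we continue functions from the lattice points of a cone to a neighbourhood of an arbitrary real point, preserving all algebraic relations between them. No representation theory is used.

A \emph{conical domain} is a set $\Omega=(\gamma+B)\cap\Delta$, where $\gamma\in\ZZ^N$, $B\subset\ZZ^N$ is a lattice of finite index, and $\Delta$ is a rational polyhedron containing arbitrarily large balls. A function on $\Omega$ is called holonomic if it extends to a holonomic function on $\gamma+B\cong\ZZ^N$.

Let $\mathcal F$ be the ring of complex functions on $\Omega$, two functions being identified if they agree outside an algebraic hypersurface. It is an algebra over the field $\mathbb K=\RR(p)$. The shifts $T^u$, $u\in B$, act on $\mathcal F$, because the points of $\Omega$ that leave $\Omega$ under a given shift lie on finitely many hyperplanes.

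Let $R\subset\mathbb K$ be the ring obtained from $\RR[p]$ by inverting all non-zero polynomials $g(\ell(p))$, where $g$ is a polynomial in one variable and $\ell$ is an integer linear form. Let $\mathcal H\subset\mathcal F$ be the $R$-span of the holonomic functions. It is a ring closed under shifts and complex conjugation.

A rational affine change of coordinates does not affect $R$, the linear forms with rational coefficients, or the definiteness of a hyperplane. So in this section we assume that $\gamma+B=\ZZ^N$.

\subsection{Linear denominators}

\begin{lemma}\label{fg}
The shifts of a real element $F\in\mathcal H$ span a finitely generated $R$-module.
\end{lemma}

\begin{proof}
We may assume that $F$ is holonomic. Let $W$ be the $\mathbb K$-span of its shifts. If $s$ shifts are independent over $\mathbb K$, their products with the monomials of degree at most $t$ give $s\binom{t+N}{N}$ independent functions. The growth condition bounds $s$, so $\dim W<\infty$. Let $L$ be the $\RR[p]$-span of a base of $W$. For an irreducible polynomial $g$, taken up to a constant, let $L_g$ be the localization at the prime $(g)$. For each fixed $u$ we have
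\begin{equation}\label{almost}
(T^uL)_g=L_g\quad\text{for all but finitely many }g .
\end{equation}

A polynomial fixed by $T^u$ is constant along the direction $u$. So the stabilizer of $g$ is a direct summand: $\ZZ^N=\ZZ^c\oplus\operatorname{Stab}(g)$. If $c=1$, then $g$ is invertible in $R$. From now on we consider only those $g$ for which $c\ge2$.

Apply \eqref{almost} to the vectors of a base adapted to this decomposition. It shows that $(T^uL)_g$ does not change under unit steps of $u$, as long as the $\ZZ^c$-component of $u$ stays outside a certain cube. Since $c\ge2$, these $u$ form a connected set. Denote the common value by $L(g)$. Then $T^uL(g)=L(T^ug)$ for all $u$.

In each orbit $L(g)=L_g$ with finitely many exceptions. There are no exceptions in an orbit on which \eqref{almost} holds for all the standard base vectors $u$, and this is true for all but finitely many orbits. So $L(g)=L_g$ for all but finitely many $g$.

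We claim that $F\in L(g)$ for every $g$. Otherwise, for some $g$, the set of $u\in\ZZ^c$ with $F\notin L(T^ug)$ is finite and non-empty. After shifting $g$ we may assume that its lexicographically largest element is $0$. Then
$$T^uF\notin L(T^ug),\qquad T^{u'}F\in L(T^ug)\quad\text{for }u'<u .$$
Consider a relation $\sum_{u\in\ZZ^c}a_uT^uF=0$ with polynomial coefficients. For the largest $u$ with $a_u\ne0$, the polynomial $a_u$ must be divisible by $T^ug$. For every $u$ with $|u|\le t$ choose a complement to the multiples of $T^ug$ in the polynomials of degree at most $t$. Its dimension is at least $\binom{t+N-1}{N-1}$. Multiplying $T^uF$ by a base of this complement, we get at least $\mathrm{const}\cdot t^{c+N-1}$ independent functions. As $c\ge2$, this contradicts holonomicity.

Thus all shifts of $F$ lie in $\bigcap_gL(g)$. This intersection is contained in $h^{-1}RL$ for some polynomial $h\ne0$, and $R$ is Noetherian.
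\end{proof}

\begin{lemma}\label{along}
Let $F\in\mathcal H$ be real, let $q\in\RR^N$, and let $H$ be the kernel of a non-zero integer linear form $\ell$. There is a finite set $E\subset H\cap\ZZ^N$ such that for every $\tau\in H\cap\ZZ^N$
$$F=\sum_{u\in\tau+E}c_uT^uF,$$
where the $c_u\in\mathbb K$ have no pole along $q+H$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\mathbb K$ be the local ring of the hyperplane $q+H$, and let $W$ be as above. Fix a base of $W$ and generators of $H\cap\ZZ^N$. The matrices of the corresponding shifts and of their inverses have poles along only finitely many hyperplanes $\ell=\mathrm{const}$. After shifting the base we may assume that $q+H$ is not one of them. After dividing the base by a power of $\ell-\ell(q)$ we may also assume that its $\mathcal O$-span contains $F$. This span is stable under $H\cap\ZZ^N$.

Hence the $\mathcal O$-module spanned by all $T^uF$, $u\in H\cap\ZZ^N$, is generated by those with $u$ in a finite set $E$. Since $T^\tau$ preserves $\mathcal O$ and maps this module onto itself, the set $\tau+E$ also gives generators.
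\end{proof}

\subsection{Meromorphic germs}

Let $\mathcal M$ be the field of fractions of the ring of real analytic germs at $z=0$ in $\RR^N$.

\begin{lemma}\label{germ}
Let $\mathcal A$ be the $\mathbb K$-algebra generated by the shifts of finitely many real elements $F_i\in\mathcal H$, and let $q\in\RR^N$. There is a ring homomorphism $\varphi:\mathcal A\to\mathcal M$ such that $\varphi(c)=c(q+z)$ for $c\in\mathbb K$, and every $\varphi(T^uF_i)$ is an analytic germ divided by a product of integer linear forms.
\end{lemma}

\begin{proof}
By Lemma \ref{fg}, the $R$-module spanned by all $T^uF_i$ has finitely many generators $\Phi=(\Phi_1,\dots,\Phi_s)$. Then $\mathcal A=\mathbb K[\Phi]$. Let $Z\subset\RR^N\times\RR^s$ be the zero set of all real polynomial relations between $p$ and $\Phi$ that hold in $\mathcal F$. The ideal of relations is finitely generated, so $(p,\Phi(p))\in Z$ for all $p\in\Omega$ outside a hypersurface.

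The projection of $Z$ to $\RR^N$ has a semialgebraic image and a semialgebraic section over this image, and a semialgebraic map is analytic outside a hypersurface \cite{BCR}. So there is a polynomial $h\ne0$ such that over each connected component of $\{h\ne0\}$ the set $Z$ either is empty or has an analytic section. We choose $h$ to vanish also on the hypersurface of the previous paragraph.

The set $\Delta\cap\{h\ne0\}$ contains arbitrarily large balls: it is enough to go far in a generic direction inside $\Delta$. Take a ball in it that contains a point of $\Omega$ and a point $q+u$ with $u\in\ZZ^N$. Over this ball $Z$ has an analytic section $\theta$. The substitution $p\mapsto q+u+z$, $\Phi\mapsto\theta(q+u+z)$ defines a homomorphism $\psi:\mathcal A\to\mathcal M$. Put $\varphi=\psi\circ T^{-u}$.

The germs $\psi(\Phi_j)$ are analytic, and $\psi$ sends an element of $R$ to an analytic germ divided by a product of integer linear forms. The lemma follows.
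\end{proof}

\subsection{Orthogonal projectors}

Let $G$ be a symmetric $d\times d$ matrix over $\mathbb K$. A decomposition into $G$-orthogonal lines is described by matrices $P_1,\dots,P_d$ such that
\begin{equation}\label{proj}
P_jP_k=\delta_{jk}P_k,\qquad\sum_kP_k=1,\qquad\operatorname{tr}P_k=1,\qquad P_k^*G=GP_k .
\end{equation}
Here the star denotes the conjugate transpose.

\begin{propos}\label{poles}
Let $P_k$ be matrices over $\mathcal F$ that satisfy \eqref{proj}. Suppose that $h_kP_k$ has entries in $\mathcal H$ for some non-zero $h_k\in\RR[p]$. Then for every $q\in\RR^N$ there are matrices $\widetilde P_k(z)$ over $\mathcal M\otimes\CC$ that satisfy \eqref{proj} for $G(q+z)$ and have the following property. If $h_k(q)\ne0$, then $\widetilde P_k$ is an analytic matrix divided by a product of real linear forms $\ell$, and none of the hyperplanes $q+\ker\ell$ is definite for $G$.
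\end{propos}

\begin{proof}
Apply Lemma \ref{germ} to the real and imaginary parts of the entries of all $h_kP_k$. Extend $\varphi$ by complex linearity and put $\widetilde P_k=\varphi(P_k)$. The relations \eqref{proj} are preserved. Let $F$ be one of these real or imaginary parts, and let $H$ be a rational hyperplane such that $q+H$ is definite. It remains to show that $\varphi(F)$ has no pole along $H$.

Take $E$ from Lemma \ref{along}. Choose $\tau\in H\cap\ZZ^N$ so that $G$ is regular and definite at all the points $q+u$, $u\in\tau+E$. For such $u$ the matrix $\varphi(T^uP_k)$ is an orthogonal projector for the definite form $G(q+u+z)$, so it is bounded near $z=0$. Thus $\varphi(T^uF)$ is bounded, and it has no pole along the real hyperplane $H$. Now apply $\varphi$ to the equality of Lemma \ref{along}.
\end{proof}

\section{Formulas for the Clebsch--Gordan coefficients}\label{fin}

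We return to the family \eqref{stable}. Let $\Omega\subset\ZZ^5$ be a conical domain contained in the stable range. For every $p\in\Omega$ choose, in an arbitrary way, an orthonormal base $w_1,\dots,w_d$ of $M_{\lambda\mu}^\nu$. For $0\le r\le s\le m$ let $C_k^{rs}(p)$ be the coefficient in $w_k$ of the normalized product of Gelfand--Tsetlin vectors
\begin{equation}\label{prod}
f_2^{s-r}\xi_\lambda\otimes\xi(s,m-s,\delta+r).
\end{equation}
This is a Clebsch--Gordan coefficient whose three diagrams are affine functions of $p$. We call a non-zero polynomial $D_k\in\CC[p]$ a \emph{denominator} of $w_k$ if all the functions $D_k\cdot(C_k^{rs})^2$ are holonomic on $\Omega$.

\subsection{From coefficients to projectors}

Let $P_k$ be the matrix of the orthogonal projector onto $w_k$ in the base of Proposition \ref{G}. These matrices satisfy \eqref{proj}.

\begin{lemma}\label{transfer}
If $D_k$ is a denominator of $w_k$, then $|D_k|^2P_k$ has entries in $\mathcal H$.
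\end{lemma}

\begin{proof}
We omit the index $k$. Let $c^{rs}$ be the coefficient in $w$ of the vector \eqref{prod} itself, and put $c_r=c^{rr}$. The squared norm of \eqref{prod} is a ratio of factorials, so $D\,(c^{rs})^2\in\mathcal H$.

The component of $w$ in $\xi_\lambda\otimes U$ is $\xi_\lambda\otimes v$, where $v=\sum c_r\xi_r^{(1)}$. The equation $e_2w=0$ shows that the component with first factor $f_2^j\xi_\lambda$ is
$$f_2^j\xi_\lambda\otimes\frac{(-1)^je_2^jv}{j!\,[\lambda_2]_j}.$$
By \eqref{act} it follows that $c^{rs}=\sum_{t=r}^s\gamma_tc_t$ with $\gamma_t\in R$. The coefficient $\gamma_r$ arises by taking the second term of \eqref{act} at every step, and $\gamma_s$ by taking the first. So both are non-zero ratios of products of linear factors, and they are invertible in $R$.

For $r<s$ the square of $c^{rs}$ equals $2\gamma_r\gamma_sc_rc_s$ plus an $R$-combination of products $c_tc_{t'}$ with $|t-t'|<s-r$. By induction on $s-r$, all $Dc_rc_s$ lie in $\mathcal H$.

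Let $b$ be the column of coordinates of $w$ in the base of Proposition \ref{G}, and let $c$ be the column of the $c_r$. Then $\kappa_1\Pi b=Q_1c$. By \eqref{pi}, $\det\Pi$ is invertible in $R$. The functions $\kappa_0^{\pm1},\kappa_1^{\pm1}$ are holonomic. Hence $D\,bb^t$ has entries in $\mathcal H$. Finally, $\kappa\,b^tG\bar b=1$, and so
$$P=\kappa\,bb^*G=\kappa^2\,(bb^t)\,G\,\overline{(bb^t)}\,G .\qedhere$$
\end{proof}

\subsection{The zeros of the denominators}

\begin{propos}\label{zeros}
Suppose that $w_1,\dots,w_d$ have denominators $D_1,\dots,D_d$, and let $Y$ be an inner point. Then $D_k(Y,x)$ vanishes identically in $x$ for all but at most $\df(Y)$ indices $k$.
\end{propos}

\begin{proof}
Call $k$ \emph{good} if $D_k(Y,x)$ is not identically zero. Choose $q=(Y,X)$ with $X_1,X_2>3d$ and $D_k(q)\ne0$ for all good $k$. By Lemma \ref{transfer} we can apply Proposition \ref{poles} with $h_k=|D_k|^2$. Write $z=(\zeta,\eta)\in\RR^3\times\RR^2$.

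Consider the linear forms in the denominators of the $\widetilde P_k$ with $k$ good. By Lemma \ref{definite}, those which depend only on $\zeta$ are proportional to $\zeta_1,\dots,\zeta_4$. The others do not vanish at $(0,\eta^0)$ for a small generic $\eta^0$. We work in a small ball about this point. The four walls $\zeta_i=0$ cut it into convex chambers. In each chamber all the good $\widetilde P_k$ are analytic and, by Lemma \ref{same}, $G$ is non-degenerate.

Fix a good $k$. The Hermitian matrix $G\widetilde P_k$ has rank one in every chamber. So it has a constant sign in each chamber, which is the sign of $G$ on the image of $\widetilde P_k$. Take a diagonal entry of $G\widetilde P_k$ that is not identically zero. Wherever this entry is non-zero, it has the same sign. Write it as
$$\zeta_1^{a_1}\zeta_2^{a_2}\zeta_3^{a_3}\zeta_4^{a_4}\,h,\qquad a_i\in\ZZ,$$
where $h$ is real analytic in the ball and does not vanish identically on any wall.

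Two chambers adjacent along the wall $\zeta_i=0$ have a common boundary point that lies on no other wall and at which $h\ne0$. So their signs differ by the factor $(-1)^{a_i}$. Therefore the sign in an arbitrary chamber is $\pm\prod_i(\sgn\zeta_i)^{a_i}$, with the same $\pm$ for all chambers. By \eqref{cones}, the product of the signs over $K_1,\dots,K_4$ is $+1$. But $\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=-1$. Hence there is an $a$ such that in the chamber $K_a$ the form $G$ has the sign $-\varepsilon_a$ on the image of $\widetilde P_k$.

At any point of $K_a$ the images of the good $\widetilde P_k$ are mutually orthogonal. By the law of inertia, the number of those of sign $-\varepsilon_a$ is at most the number of eigenvalues of $G$ of that sign. Summing over $a$ and using Lemma \ref{same}, we see that there are at most $\df(Y)$ good indices.
\end{proof}

\subsection{The main theorems}

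\begin{theorem}\label{bound}
Let $d\ge2$, and let $\Omega$ be a conical domain in the stable range \eqref{stable}. For any choice of orthonormal bases $w_1,\dots,w_d$ on $\Omega$ and any denominators $D_1,\dots,D_d$ of these vectors,
$$\sum_{k=1}^d\deg D_k\ge\frac{d^2}{48}.$$
In particular, the squares of the Clebsch--Gordan coefficients cannot all be holonomic on $\Omega$.
\end{theorem}

\begin{proof}
For $d=2,4$ take $Y_1=Y_2=Y_3=d/2$, and for $d=3$ take $Y=(1,1,1)$. By Lemma \ref{four}, $\df(Y)<d$. By Proposition \ref{zeros} some $D_k$ has a zero, so it is not constant. This is enough for $d\le4$.

Let $d\ge5$, and let $t$ be an integer nearest to $(d+8)/24$. Then $t\ge1$ and $3t\le d-2$. Let $J$ be the set of the $t$ consecutive integers $j$ with $-t<2j-d\le t$. For $Y\in J^3$ and $1\le i\le4$ we have
$$|2Y_i-d|\le3t,\qquad \max Y_i-\min Y_i\le2(t-1),\qquad|Y_0-d|\le t .$$
So $Y$ is an inner point and $\df(Y)\le12t-8$. By Proposition \ref{zeros} there are at least $t^3(d+8-12t)$ pairs $(k,Y)$ with $Y\in J^3$ and $D_k(Y,x)\equiv0$.

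On the other hand, regard $D_k$ as a polynomial in $x$ and take a non-zero coefficient. It is a polynomial in $y$ of degree at most $\deg D_k$. By the Schwartz--Zippel lemma it has at most $t^2\deg D_k$ zeros in $J^3$. Therefore
$$\sum_k\deg D_k\ge t(d+8-12t)\ge\frac{(d+8)^2}{48}-3\ge\frac{d^2}{48}.\qedhere$$
\end{proof}

\begin{theorem}\label{main}
The algebra $\gl_n$ has a system of orthonormal Clebsch--Gordan coefficients with a formula of Racah type if and only if $n\le2$. This remains true if $\Sigma_1,\Sigma_2$ in Definition \ref{racah} are allowed to be arbitrary holonomic functions.
\end{theorem}

\begin{proof}
For $n=1$ there is nothing to prove, and for $n=2$ we have Racah's formula. Suppose that such a system exists for some $n\ge3$.

Extend the weights \eqref{stable} by zeros to weights of $\gl_n$. The vectors of weight $\nu$ in $V_\lambda\otimes V_\mu$ lie in the product of the $\gl_3$-submodules generated by $\xi_\lambda$ and $\xi_\mu$. They are killed by all $E_{i,i+1}$ with $i\ge3$. These submodules are spanned by the Gelfand--Tsetlin vectors whose rows of length at least $3$ are maximal. So the multiplicity space is that of $\gl_3$, and the $C_k^{rs}$ are among the given coefficients of $\gl_n$.

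Fix $d$, and let $\rho_1(p),\dots,\rho_d(p)$ be the labels in lexicographic order. The functions $\rho_k$ are definable in Presburger arithmetic. Definable sets are semilinear, and a definable function is affine on each part of some finite semilinear partition \cite{Cl}. So we can cut the stable range into finitely many sets $(\gamma+B)\cap\Delta$, with $B$ of finite index and $\Delta$ a rational polyhedron, that have two properties. On each of them every $\rho_k$ is affine, and for every $k$ a single one of the formulas \eqref{form} applies.

If a rational polyhedron does not contain arbitrarily large balls, its lattice points lie on finitely many hyperplanes. Hence one of the parts is a conical domain $\Omega$.

Substitute into \eqref{form} the label $\rho_k(p)$ and the diagrams of $C_k^{rs}$. This substitution is affine and integral on $\gamma+B$, so $D_k(p)=D(\lambda,\mu,\nu,\rho_k(p))$ is a denominator of $w_k$ on $\Omega$. Let $d_0$ be the largest degree of the finitely many polynomials $D$. Theorem \ref{bound} gives $d\,d_0\ge d^2/48$, which is false for $d>48d_0$.
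\end{proof}

\begin{cor}
Let $n\ge3$. Suppose that the copies of $V_\nu$ are generated by highest vectors $w_\rho$, not necessarily of unit length, and that the corresponding Clebsch--Gordan coefficients are hypergeometric sums. Suppose also that $\|w_\rho\|^2$ is a rational function times a ratio of factorials of linear functions, in the variables $\lambda,\mu,\nu,\rho$. Then for some $\lambda,\mu,\nu$ the vectors $w_\rho$ are not orthogonal.
\end{cor}

\begin{proof}
Otherwise division by $\|w_\rho\|$ gives a formula of Racah type.
\end{proof}

\begin{remark}
The reduction to $\gl_3$ uses only a subdiagram of type $A_2$ in the Dynkin diagram. So the negative statement holds for every simple Lie algebra not of type $A_1$, $B_2$ or $G_2$. One may use any orthonormal weight bases that contain the Gelfand--Tsetlin base of the $\mathfrak{sl}_3$-submodule generated by the highest vector, provided the indices of these vectors are affine functions of the highest weight and the diagram.
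\end{remark}

\subsection{The denominators in Theorems \ref{bound} and \ref{main}}

For each fixed $d$ there are bases that have denominators. The Gram--Schmidt process applied to the base of Proposition \ref{G} gives vectors with coordinates rational in $p$, and their squared norms are $\kappa$ times rational functions. Theorem \ref{bound} says that for every such base, and also for every base given by hypergeometric sums, the average degree of a denominator is at least $d/48$. We do not claim that this order of growth is optimal. Proposition \ref{zeros} shows in addition that denominators must vanish on large sets of lattice points, a feature known for the polynomials of \cite{BLL}.

It is instructive to see why the Gelfand--Tsetlin base itself escapes the argument. Lemma \ref{four} is a statement about the matrix $S$, which is diagonalized with factorized norms \eqref{N}. The product of the four signs is corrected there by the factors $r+i+1-\sigma_1$, which change sign across a fifth wall $\sigma_1=Y_0$. For the tensor product Lemma \ref{definite} forbids every additional wall of this kind.

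Finally, the theorems concern formulas whose square is holonomic up to a polynomial in the highest weights and the label. They do not cover three wider kinds of expression: sums whose terms carry unrelated square roots, non-linear denominators that depend on the lower rows of the diagrams or on summation indices, and division by a hypergeometric sum. In particular, we leave open whether an orthogonal system can be given by hypergeometric sums if nothing is required of its norms.

\end{document}
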